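\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Controlling arbitrary condensate states with a uniform force on impurity atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform force acting on a few impurity atoms is known to accelerate a dark soliton in a Bose-Einstein condensate. We prove that, in the same coupled Gross-Pitaevskii equations on a ring, this single force controls the entire state of both components. However small the impurity fraction, every pair of wave functions with the right atom numbers can be prepared with fidelity arbitrarily close to one, if and only if the initial state has no discrete translational symmetry. Any number of dark and grey solitons can therefore be created and given independent positions and velocities. The forces we use are not weak, and we show that no force, however strong, can change the integrals of motion of the condensate on a time scale shorter than the inverse impurity number.
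\end{abstract}

\maketitle

\section{Introduction}
Dark solitons are density notches in a repulsive Bose-Einstein condensate (BEC), and their depth, phase step and velocity are tied to each other \cite{Tsuzuki,Burger,Denschlag,Frantzeskakis}. They are about one healing length wide, which makes it hard to address them individually with light. They can, however, bind atoms of a second species \cite{BuschAnglin,Becker}. Meng, Zhao, Busch and Zhang proposed to use such impurity atoms as a handle and to pull on them with a uniform, species-selective force \cite{Meng}. They derived a variational equation of motion for one soliton, and found numerically that grey solitons are produced with fidelities of at least $0.95$ as long as the impurity stays bound.

Related work on driven impurities concerns the motion of a single localised object, in particular its Bloch oscillations and phonon emission \cite{Schecter,Rabec}. Rigorous effective dynamics have recently been obtained for a grey soliton in a slowly varying field \cite{Holmer}. Much more can be controlled if shaped potentials act directly on the wave function \cite{Duca,BeauchardPozzoli}. For one nonlinear Schr\"odinger equation on a circle, Nersesyan has shown that several such potentials with independent amplitudes connect arbitrary states of equal norm in arbitrarily short times \cite{Nersesyan1,Nersesyan2}. These results do not apply to the scheme of Ref.~\cite{Meng}. There the only control is one function of time, it has no spatial structure, and it does not enter the equation of the condensate. The potential felt by the condensate is itself a matter wave, which spreads and recoils. Indirect control of this kind has been studied for spins \cite{DAlessandro}, but we know of no such result for coupled nonlinear fields.

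In this work we show that on a ring the uniform force is nevertheless sufficient to reach every state, for the condensate and the impurity simultaneously, and we identify all initial states for which this fails. The idea is to shake the impurity cloud so that it paints a time-averaged potential, as a scanned laser beam does \cite{Henderson}. This potential is weak, but integrability allows its effect to be accumulated. The main task is then to separate the action on the condensate from the back-action on the impurity. All results are proved for the full mean-field equations, without a variational ansatz or an expansion in the impurity number.

\section{Controllable states of the condensate}
We use the dimensionless model of Ref.~\cite{Meng} without external traps,
\begin{align}
\ii\partial_t\psi_c&=-\tfrac12\partial_x^2\psi_c+|\psi_c|^2\psi_c+|\psi_i|^2\psi_c,\label{eq:c}\\
\ii\partial_t\psi_i&=-\tfrac12\partial_x^2\psi_i+|\psi_c|^2\psi_i-F(t)x\psi_i,\label{eq:i}
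\end{align}
with densities of period $L$. This describes a ring along which the force $F$ pushes the impurity only. The ring can have any length, and we use the scaling $\psi(x,t)\to\lambda\psi(\lambda x,\lambda^2t)$, $F(t)\to\lambda^3F(\lambda^2t)$ to set $L=2\pi$. The impurity is initially periodic. For the condensate we allow a fixed twist, $\psi_c(x+2\pi)=\ee^{2\pi\ii\alpha}\psi_c(x)$, so that $\alpha=1/2$ accommodates a single black soliton. The Sobolev space of such functions is denoted by $H^s_\alpha$, where $s\ge1$ is a fixed but arbitrary integer. The atom numbers $N_c$ and $N_i$ are conserved.

Let $\ddot X=F$ with $X(0)=\dot X(0)=0$, and go to the accelerated frame \cite{Henneberger} by writing $\psi_c=\psi$ and
\begin{equation}
\psi_i=\ee^{\ii\dot Xx-\frac{\ii}{2}\int_0^t\dot X^2}\,\varphi(x-X,t).
\end{equation}
With $\rho=|\psi|^2$, $\sigma=|\varphi|^2$ and a prime for $\partial_x$, the equations become
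\begin{equation}\label{eq:frame}
\begin{aligned}
\ii\partial_t\psi&=-\tfrac12\psi''+\rho\psi+\sigma(x-X)\psi,\\
\ii\partial_t\varphi&=-\tfrac12\varphi''+\rho(x+X)\varphi .
\end{aligned}
\end{equation}
Solutions are global and smooth data stay smooth. Indeed, the energy $E$ of Eq.~\eqref{eq:frame} is a sum of non-negative terms, and the Gagliardo-Nirenberg inequality gives $|\dot E|\le|\dot X|\,\|\rho\|_{L^2}\|\sigma'\|_{L^2}\le C|\dot X|(1+E)$. We call a force \emph{admissible} if $X$ is smooth and compactly supported in $(0,T)$. The two frames then agree at $t=T$ up to a constant phase.

A state $z=(\psi,\varphi)$ is called \emph{symmetric} if, for some integer $p\ge2$, translation by $2\pi/p$ multiplies each component by a constant. A state in which one of the densities has a unique minimum or maximum, such as a soliton carrying an impurity, is asymmetric.

\stm{Theorem}{Let $z_0$ be a smooth initial state with $0<N_i<N_c$. If $z_0$ is asymmetric, then for every target $(\psi_*,\varphi_*)\in H^s_\alpha\times L^2$ with the same atom numbers and every $\delta>0$ there are a time $T$, an admissible force and constants $\gamma_c,\gamma_i$ such that
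\begin{equation}\label{eq:main}
\|\psi_c(T)-\ee^{\ii\gamma_c}\psi_*\|_{H^s}+\|\psi_i(T)-\ee^{\ii\gamma_i}\varphi_*\|_{L^2}<\delta .
\end{equation}
If $z_0$ is symmetric, there are targets that no force can approach.}

The last statement is immediate. Equation~\eqref{eq:frame} is invariant under joint translations and constant phases, so by uniqueness a symmetric state stays symmetric and $\rho$ keeps the period $2\pi/p$. In the rest of this section we establish control of the condensate, and in Sec.~\ref{sec:imp} we add the impurity.

We write $\av{u}$ for the mean over the ring and $u_k=\av{u\,\ee^{-\ii kx}}$. For a function $f$ on the ring, let $f*\sigma$ and $f\star\rho$ be the means over $a$ of $f(a)\sigma(x-a)$ and $f(a)\rho(x+a)$, so that
\begin{equation}
(f*\sigma)_k=f_k\sigma_k,\qquad (f\star\rho)_k=f_{-k}\rho_k .
\end{equation}
Let $S_t$ be the flow of $\ii\partial_t\psi=-\frac12\psi''+|\psi|^2\psi$, let $U_t$ be the free Schr\"odinger flow, and put $\Phi_t=(S_t,U_t)$. Finally, $\mathcal A(z)$ is the closure in $H^s_\alpha\times H^s$ of the states reached from $z$ by admissible forces, multiplied by arbitrary constant phases. Forces can be concatenated and solutions depend continuously on their data, so $w\in\mathcal A(z)$ implies $\mathcal A(w)\subset\mathcal A(z)$.

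Two standard facts about evolution in a Banach space will be needed.

(A) \emph{Averaging.} Let $g(t,\eta,y)$ be continuous, 1-periodic in $\eta$, and uniformly bounded and Lipschitz in $y$ on bounded sets. If $\dot y=\int_0^1g(t,\eta,y)\dd\eta$ on $[0,T]$, then the solutions of $\dot y_n=g(t,nt,y_n)$ with $y_n(0)=y(0)$ converge uniformly to $y$. This follows from Gronwall's inequality, because along $y(t)$ the time integrals of the two right-hand sides differ by $o(1)$, uniformly. It remains true if $g$ is altered, within the same bounds, on a set of times whose length tends to zero.

(B) \emph{Splitting.} Let $y(t)$ be continuous, and let the maps $\Lambda_{t,\tau}$ have Lipschitz constants at most $1+C\tau$ on bounded sets. If $\Lambda_{t,\tau}y(t)=y(t+\tau)+o(\tau)$ uniformly in $t$, then $\Lambda_{T-\tau,\tau}\cdots\Lambda_{0,\tau}y(0)\to y(T)$ as $\tau=T/n\to0$, since the accumulated error is at most $n\ee^{CT}o(\tau)$.

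We first make the painting precise. For a smooth weight $\mu>0$ with $\av\mu=1$, let $\Phi^\mu_t$ be the flow of
\begin{equation}\label{eq:paint}
\begin{aligned}
\ii\partial_t\psi&=-\tfrac12\psi''+\rho\psi+(\mu*\sigma)\psi,\\
\ii\partial_t\varphi&=-\tfrac12\varphi''+(\mu\star\rho)\varphi ,
\end{aligned}
\end{equation}
which is global by energy conservation. For $\mu=1$ the components decouple, and $\Phi_t^1$ equals $\Phi_t$ up to constant phases.

\stm{Lemma 1}{$\Phi_T^\mu z\in\mathcal A(z)$ for all $T>0$.}

\pf Let $\xi(\eta)$ be the inverse of the function $a\mapsto(2\pi)^{-1}\int_0^a\mu$. Then $\xi(\eta+1)=\xi(\eta)+2\pi$, and $\int_0^1u(\xi(\eta))\dd\eta=\av{\mu u}$ for every periodic $u$. Take $X(t)=\xi(nt)$, cut off smoothly within a time $1/n$ of both ends of $[0,T]$. Since $H^s$ is an algebra on which translations are isometries, the nonlinear terms in Eq.~\eqref{eq:frame} are bounded and Lipschitz on bounded sets, uniformly in $X$. Applying (A) to $U_{-t}z(t)$ gives convergence to Eq.~\eqref{eq:paint}, uniformly on $[0,T]$.\epf

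For a real trigonometric polynomial $f$ of any size we now define the kick
\begin{equation}
K_f(\psi,\varphi)=\big(\ee^{-\ii f*\sigma}\psi,\ \ee^{-\ii f\star\rho}\varphi\big).
\end{equation}
It is built up by the classical device of undoing a recurrent drift by waiting \cite{Jurdjevic}.

\stm{Lemma 2}{$\Phi_tz\in\mathcal A(z)$ for all real $t$, and $K_fz\in\mathcal A(z)$ for all $f$.}

\pf The defocusing equation on the circle has global Birkhoff coordinates \cite{GK}. These form a homeomorphism from $H^s$ to a weighted $\ell^2$ space, under which $S_t$ multiplies the $j$th coordinate by $\ee^{-\ii\omega_jt}$, with real $\omega_j$ that are constant along each solution. A twist is included through the Galilean formula
\begin{equation}\label{eq:gal}
S_t(\ee^{\ii\alpha x}u)=\ee^{\ii\alpha x-\ii\alpha^2t/2}(S_tu)(x-\alpha t).
\end{equation}
By Dirichlet's approximation theorem there are times $t_n\to\infty$ with $\ee^{\ii\omega t_n}\to1$ for every $\omega$ in the countable set $\{\omega_j,\alpha,\alpha^2/2,1/2\}$. Dominated convergence gives $\Phi_{t_n}z\to z$. Hence $\Phi_{t_n+t}z\to\Phi_tz$, and the first claim follows from Lemma 1.

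A constant $f$ only produces constant phases. If $\av f=0$ and $|f|<1$, the map $\Lambda_\tau=\Phi^1_{-\tau}\Phi_\tau^{1+f}$ sends $\mathcal A(z)$ into itself. Duhamel's formula gives, uniformly for $w=(\psi,\varphi)$ in compact sets,
\begin{equation}
\Lambda_\tau w=w-\ii\tau\big((f*\sigma)\psi,\ (f\star\rho)\varphi\big)+o(\tau).
\end{equation}
The flow of this vector field is $K_{tf}$, because it leaves both densities unchanged. By (B), $K_{tf}z\in\mathcal A(z)$ for all $t>0$, which covers every $f$ of zero mean.\epf

Next we show that arbitrary phase imprints would be enough to control one component. This is a variant of known results \cite{Nersesyan1,Nersesyan2}, in the form needed here. The cancellation of the nonlinearity by a phase also appears in Ref.~\cite{Nersesyan2}, and the resonant pulses follow Ref.~\cite{Chambrion}.

\stm{Lemma 3}{Let $\mathcal C\subset H^s_\alpha$ be closed and invariant under $S_{-t}\ee^{\ii\theta}S_t$ for all real $t$ and all real trigonometric polynomials $\theta$. If $\chi_0\in\mathcal C$, then $\mathcal C$ contains every function in $H^s_\alpha$ with the same $L^2$ norm as $\chi_0$. The same holds with $(S_t,H^s_\alpha)$ replaced by $(U_t,L^2)$.}

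\pf By continuity, each set $S_t\mathcal C$ is invariant under $\ee^{\ii\theta}$ for all real $\theta\in H^s$. Let $\chi$ solve the linear equation $\ii\partial_t\chi=-\frac12\chi''+W\chi$ with a smooth real potential and $\chi(0)=\chi_0$. It then also solves the cubic equation with the potential $V=W-|\chi|^2$. The maps $\ee^{-\ii\tau V(t)}S_\tau$ send $S_t\mathcal C$ into $S_{t+\tau}\mathcal C$ and satisfy (B) along $\chi(t)$, so $\chi(T)\in S_T\mathcal C$. The same argument, run backwards from $T$ to $0$ with $W=0$, gives $U_{-T}\chi(T)\in\mathcal C$.

Let $|m\rangle=\ee^{\ii(m+\alpha)x}$. For an integer $j$ and a complex number $c$, choose $T=2\pi n$ and the Bragg pulse $W=T^{-1}c\,\ee^{\ii[x-(j+\alpha+1/2)t]}+\mathrm{c.c.}$ In terms of $\eta=t/T$, the function $y=U_{-t}\chi$ obeys
\begin{equation}
\ii\partial_\eta y=\Big[c\sum_m\ee^{2\pi\ii(m-j)n\eta}|m+1\rangle\langle m|+\mathrm{h.c.}\Big]y .
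\end{equation}
By (A), only $m=j$ survives as $n\to\infty$. Therefore $\mathcal C$ is invariant under $\exp[-\ii(c|j+1\rangle\langle j|+\mathrm{h.c.})]$. These rotations generate the special unitary group of the modes $|m|\le M$, which is transitive on spheres and leaves the other modes untouched. Choosing $M$ so large that the tails of $\chi_0$ and of the target are small proves the claim. For $(U_t,L^2)$ the proof is the same with $V=W$.\epf

A kick can imprint the $k$th harmonic on the condensate only if $\sigma_k\ne0$, and this is where the asymmetry enters. Let $\mathcal O(z)$ be the orbit of $z$ under the group generated by the constant phases and all maps $\Phi_{-t}K_f\Phi_t$. Then $\Phi_t\mathcal O(z)=\mathcal O(\Phi_tz)$, and $\mathcal O(z)\subset\mathcal A(z)$ by Lemma 2. The maps $\Phi_t$ and $K_f$ are invertible and preserve symmetry, so they also preserve asymmetry, as well as smoothness.

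For fixed $t$ the map $\Phi_t$ is real analytic on $H^s_\alpha\times H^s$, since Picard iteration for a polynomial nonlinearity converges uniformly in complex neighbourhoods. Scaling all kicks and phases in a product by a common factor therefore joins any two points of an orbit by an analytic curve inside it. This gives a third tool.

(C) \emph{Genericity.} A polynomial in finitely many $\rho_k$ and $\sigma_k$ that does not vanish identically on an orbit is nonzero on a dense, relatively open subset of it. Finitely many such conditions can thus be met simultaneously on a dense subset.

\stm{Lemma 4}{For smooth $z$ with $N_c,N_i>0$, the set of $k$ for which $\rho_k\not\equiv0$ on $\mathcal O(z)$ equals the corresponding set for $\sigma_k$, and is a subgroup $\Gamma(z)$ of $\mathbb Z$. If $z$ is asymmetric, then $\Gamma(\Phi_tz)=\mathbb Z$ for a dense set of times $t$.}

\pf Call the two sets $\Gamma_c$ and $\Gamma_i$. Both contain $0$ and are invariant under $k\to-k$. Let $l\in\Gamma_c$ and $k-l\in\Gamma_i$ with $k,l\neq0$, and use (C) to pick $w\in\mathcal O(z)$ with $\rho_l\sigma_{k-l}\ne0$. A kick changes the impurity current by $-\sigma(f\star\rho)'$. For $f=c\,\ee^{-\ii lx}+\mathrm{c.c.}$, the continuity equation therefore gives
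\begin{align}
\partial_t\sigma_k(\Phi_tK_f\Phi_{-t}w)\big|_{t=0}&=\big[(\sigma\,(f\star\rho)')'\big]_k\nonumber\\
&=-kl\,(c\rho_l\sigma_{k-l}-\bar c\rho_{-l}\sigma_{k+l}).
\end{align}
This is nonzero for some $c$, so $k\in\Gamma_i$. The cases $k=0$ and $l=0$ are trivial, and hence $\Gamma_c+\Gamma_i\subset\Gamma_i$. Exchanging the components gives $\Gamma_c+\Gamma_i\subset\Gamma_c$, which proves the first claim.

Suppose that $\Gamma(\Phi_tz)\ne\mathbb Z$ throughout an interval. At each of these times the two densities of $\Phi_tz$ share a period $h=2\pi/p$ with $p\ge2$. By Baire's theorem the same $p$ works on a subinterval. Let $u$ be either component and $\tilde u=u(x+h,t)$. Both solve the same linear Schr\"odinger equation, with the smooth potential $\rho$ or $0$, and $|\tilde u|=|u|$. By the continuity equation the difference of their currents is independent of $x$, and it vanishes because it has zero mean. On a space-time rectangle where $u\neq0$, the unimodular ratio $q=\tilde u/u$ thus satisfies $q'=0$, and the equation gives $\partial_tq=0$.

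We now use unique continuation: a smooth periodic solution of a linear Schr\"odinger equation with a smooth potential, which vanishes on a rectangle $J\times I$, vanishes everywhere for $t\in J$ (Proposition 0.1 of Ref.~\cite{Laurent}). It applies to $\tilde u-qu$, which can be made periodic by cutting the ring inside $I$. Taking rectangles with a common $J$ for the two components shows that $\Phi_tz$ is symmetric for $t\in J$, a contradiction.\epf

\stm{Proposition 1}{For smooth asymmetric $z$ with $N_c,N_i>0$, the condensate components of the states in $\mathcal O(z)$ are dense in the set of all $\psi\in H^s_\alpha$ with atom number $N_c$.}

\pf Let $\mathcal C$ be their closure. Take $w=(\psi,\varphi)\in\mathcal O(z)$, a real trigonometric polynomial $\theta$ of degree $M$, and a time $t$ with $\Gamma(\Phi_tw)=\mathbb Z$. By (C), $\Phi_tw$ is a limit of states in $\Phi_t\mathcal O(z)$ with $\sigma_k\ne0$ for $|k|\le M$. On such a state the kick with $f_k=-\theta_k/\sigma_k$ multiplies the condensate by $\ee^{\ii\theta}$. Applying $\Phi_{-t}$ and passing to the limit gives $S_{-t}\ee^{\ii\theta}S_t\psi\in\mathcal C$. By Lemma 4 and continuity this holds for all $t$ and all $\psi\in\mathcal C$, so Lemma 3 applies.\epf

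\section{Simultaneous control of the impurity}\label{sec:imp}
So far every kick has changed the impurity in a way that we did not choose. To remove this back-action, let $\mathcal S=\bigcup_t\mathcal O(\Phi_tz_0)$, which is contained in $\mathcal A(z_0)$, and let $\mathcal R$ be its closure in $H^s_\alpha\times L^2$. Both sets are invariant under $\Phi_t$ and $K_f$. We have to show that $\mathcal R$ contains all states with atom numbers $N_c$ and $N_i$.

For a pair $\theta=(\theta_c,\theta_i)$ of real trigonometric polynomials, write $\ee^{\ii\theta}w=(\ee^{\ii\theta_c}\psi,\ee^{\ii\theta_i}\varphi)$. For a real polynomial $Q$ in finitely many Fourier coefficients of the densities, define $G_Qw=\ee^{-\ii\nabla Q(w)}w$, where $\nabla Q=(\delta Q/\delta\rho,\delta Q/\delta\sigma)$ is the gradient with respect to $\av\cdot$. These maps are continuous and preserve the densities, so $G_QG_{Q'}=G_{Q+Q'}$. The polynomials with $G_{cQ}\mathcal R\subset\mathcal R$ for all real $c$ thus form a vector space $\mathcal Q$. It contains $\rho_0$, $\sigma_0$ and $I_f=\av{\rho\,(f*\sigma)}$, since $G_{I_f}=K_f$.

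Further elements come from two opposite kicks separated by a short time. The following limit adapts that of Duca and Nersesyan \cite{Duca} to phases that depend on the state.

\stm{Lemma 5}{With $\theta_c=f*\sigma$ and $\theta_i=f\star\rho$, the polynomial $B_f=\frac12\av{\rho\,\theta_c'^2+\sigma\,\theta_i'^2}$ belongs to $\mathcal Q$.}

\pf Let $w=(\psi,\varphi)\in\mathcal S$, which is smooth, and evaluate $\theta_c,\theta_i$ at $w$. Write $\Phi_tK_{\lambda f}w=(\ee^{-\ii\lambda\theta_c}u,\ee^{-\ii\lambda\theta_i}v)$ and $\eta=\lambda^2t$. Then $u(0)=\psi$ and
\begin{equation}
\partial_\eta u=-\frac{\ii}{2}\theta_c'^2u+\frac{\theta_c'u'+\frac12\theta_c''u}{\lambda}+\ii\,\frac{\frac12u''-|u|^2u}{\lambda^2}.
\end{equation}
The function $v$ obeys the same equation with $\theta_i$ and without the cubic term. In the $H^{s+2}$ energy estimate the term $u''$ drops out, and the transport term loses no derivative after an integration by parts. Hence $u$ and $v$ are bounded in $H^{s+2}$ for $|\eta|\le1$ and large $\lambda$. It follows that $u=\ee^{-\ii\eta\theta_c'^2/2}\psi+O(1/\lambda)$ in $H^s$, and likewise for $v$.

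The density satisfies $\partial_\eta|v|^2=\lambda^{-1}(\theta_i'|v|^2)'+O(\lambda^{-2})$, so $\lambda(|v|^2-\sigma)\to\pm(\sigma\theta_i')'$ at $\eta=\pm1$. A final kick $K_{-\lambda f}$ turns the condensate into $\ee^{\ii\lambda f*(|v|^2-\sigma)}u$. This converges to
\begin{equation}
\exp\big\{\mp\ii\big[\tfrac12\theta_c'^2-f*(\sigma\theta_i')'\big]\big\}\psi ,
\end{equation}
and the square bracket is $\delta B_f/\delta\rho$. The impurity is treated in the same way, which gives
\begin{equation}
K_{-\lambda f}\Phi_{\pm1/\lambda^2}K_{\lambda f}w\to G_{\pm B_f}w\qquad(\lambda\to\infty).
\end{equation}
The claim follows by continuity and from $B_{cf}=c^2B_f$.\epf

Up to a factor $2\pi$, an imprint $\ee^{\ii\theta}$ changes the total momentum by $\ell_w(\theta)=\av{\rho\theta_c'+\sigma\theta_i'}$. We now show that all imprints which conserve the momentum are available.

\stm{Lemma 6}{Let $w\in\mathcal R$, and let $\theta$ and $\vartheta$ be pairs of real trigonometric polynomials with $\ell_w(\vartheta)\ne0$. Then $\ee^{\ii(\theta-c\vartheta)}w\in\mathcal R$ for $c=\ell_w(\theta)/\ell_w(\vartheta)$.}

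\pf Put $a_k=\rho_k$ and $b_k=\sigma_{-k}$. In Fourier space $I_f=\sum_kf_{-k}a_kb_k$ and $B_f=-\frac12\sum_{k,l}kl\,f_{-k}f_{-l}B_{kl}$, where
\begin{equation}
B_{kl}=a_{k+l}b_kb_l+b_{k+l}a_ka_l .
\end{equation}
By polarisation, the real and imaginary parts of $a_kb_k$ and of $B_{kl}$ lie in $\mathcal Q$ for all $k,l\ne0$.

Let $M\ge1$ bound the degrees of $\theta$ and $\vartheta$. Call a state regular if $a_kb_k\ne0$ for $|k|\le M$ and
\begin{equation}\label{eq:reg}
|a_1|\ne|b_1|,\qquad b_0|a_1|^2\ne a_0|b_1|^2 .
\end{equation}
By Proposition 1, no $a_k$ vanishes identically on $\mathcal O(\Phi_tz_0)$, and by Lemma 4 no $b_k$ does. For a sharply peaked condensate $|a_1|$ is close to $a_0$, and $a_0>b_0$. Proposition 1 therefore also provides a point of the orbit with $|a_1|^2>a_0b_0$. Since $|b_1|\le b_0$, this point satisfies Eq.~\eqref{eq:reg}. By (C) the regular states are dense in $\mathcal R$, and by continuity we may assume that $w$ is regular.

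Consider the finite-dimensional space of pairs of real trigonometric polynomials of degree at most $M$. Let $\mathcal W$ be the subspace formed by those gradients $\nabla Q(w)$, $Q\in\mathcal Q$, that lie in it, and let $(\delta\rho,\delta\sigma)$ be orthogonal to $\mathcal W$. Then $\delta a_0=\delta b_0=0$ and $\delta(a_kb_k)=0$. We can thus write
\begin{equation}
\delta a_k=r_ka_k,\qquad \delta b_k=-r_kb_k,
\end{equation}
with $r_0=0$ and $r_{-k}=\bar r_k$. For $k,l\neq0$ and $|k|,|l|,|k+l|\le M$ we also have
\begin{equation}
\begin{aligned}
0&=\delta B_{kl}=(r_{k+l}-r_k-r_l)D_{kl},\\
D_{kl}&=a_{k+l}b_kb_l-b_{k+l}a_ka_l .
\end{aligned}
\end{equation}
The second condition in Eq.~\eqref{eq:reg} says that $D_{1,-1}\ne0$, so $r_1=\ii\gamma$ with $\gamma$ real. For $1\le k<M$, the numbers $D_{k,1}$ and $D_{k+1,-1}$ cannot both vanish. Otherwise the ratios $q_k=|a_k/b_k|$ would satisfy $q_{k+1}=q_kq_1$ and $q_k=q_{k+1}q_1$, which contradicts $q_1\ne1$. Either of the two relations gives $r_{k+1}=r_k+\ii\gamma$, and so $r_k=\ii k\gamma$.

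This means that $(\delta\rho,\delta\sigma)$ is $\gamma$ times the truncation of $(\rho',\sigma')$ to degree $M$. Consequently $\mathcal W$ contains every pair of degree at most $M$ on which $\ell_w$ vanishes, and in particular $\theta-c\vartheta$.\epf

The remaining momentum can be stored in a very small fraction of fast impurity atoms.

\stm{Lemma 7}{$\mathcal R$ is invariant under $\ee^{\ii\theta}$ for every pair $\theta$ of real trigonometric polynomials.}

\pf By density it suffices to treat $w=(\psi,\varphi)\in\mathcal S$ with $\sigma_1\ne0$. Choose a first harmonic $\vartheta_i$ with $\av{\sigma\vartheta_i'}\ne0$, and fix a small $\varepsilon>0$. As $\sigma$ is smooth, $\av{\sigma(\cos nx)'}\to0$ for $n\to\infty$. By Lemma 6 there are numbers $c_n\to0$ such that
\begin{equation}
w_n=\Phi_{\pi/n^2}\big(\psi,\ \ee^{\ii\varepsilon\cos nx-\ii c_n\vartheta_i}\varphi\big)\in\mathcal R .
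\end{equation}
The condensate component of $w_n$ tends to $\psi$. For the impurity we expand $\ee^{\ii\varepsilon\cos x}=\sum_jd_j\ee^{\ii jx}$, which converges absolutely, and use
\begin{equation}
U_{\pi/n^2}(\ee^{\ii jnx}\varphi)=\ee^{\ii jnx-\ii\pi j^2/2}(U_{\pi/n^2}\varphi)(x-\pi j/n).
\end{equation}
The impurity component of $w_n$ is therefore $g_\varepsilon(nx)\varphi+o(1)$ in $L^2$, where
\begin{equation}
g_\varepsilon(x)=\sum_jd_j\ee^{\ii jx-\ii\pi j^2/2}=1+\varepsilon\cos x+O(\varepsilon^2)
\end{equation}
uniformly in $x$. For $\vartheta^{(n)}=(0,n^{-1}\sin nx)$, the Riemann-Lebesgue lemma gives
\begin{equation}
\ell_{w_n}(\vartheta^{(n)})\to\sigma_0\av{|g_\varepsilon|^2\cos x}=\sigma_0[\varepsilon+O(\varepsilon^2)]\ne0,
\end{equation}
while $\ell_{w_n}(\theta)$ stays bounded. By Lemma 6, $\ee^{\ii(\theta-\tilde c_n\vartheta^{(n)})}w_n\in\mathcal R$ with bounded $\tilde c_n$. Since $\vartheta^{(n)}\to0$ uniformly, this state lies within $O(\varepsilon)+o(1)$ of $\ee^{\ii\theta}w$ in $H^s_\alpha\times L^2$. We let $n\to\infty$ and then $\varepsilon\to0$.\epf

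\noindent\emph{Proof of the theorem.} Write $z_0=(\psi_0,\varphi_0)$. By Lemma 7, $\mathcal R$ is invariant under $\Phi_{-t}\ee^{\ii(\theta_c,0)}\Phi_t$, which acts on the condensate alone. Lemma 3, applied to $\{\psi:(\psi,\varphi_0)\in\mathcal R\}$, gives $(\psi_*,\varphi_0)\in\mathcal R$. The maps $\Phi_{-t}\ee^{\ii(0,\theta_i)}\Phi_t$ act on the impurity alone, so Lemma 3 applied to $\{\varphi:(\psi_*,\varphi)\in\mathcal R\}$ gives $(\psi_*,\varphi_*)\in\mathcal R$. As $\mathcal S\subset\mathcal A(z_0)$, Eq.~\eqref{eq:main} follows.\epf

The weaker norm for the impurity has a physical reason. The total momentum changes at the rate $N_iF$, and an admissible force has zero total impulse. Since the momentum is continuous in $H^1\times H^1$, Eq.~\eqref{eq:main} would be false with the $H^1$ norm for the impurity. Fidelities only require the $L^2$ norm.

\section{The effect of the impurity number}
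The set of states that can be approached does not shrink as $N_i\to0$, but the time needed to reach them grows. In the equation of motion of Ref.~\cite{Meng} the acceleration is proportional to $FN_i$, which might suggest that a stronger force can make up for fewer atoms. We show that no shape or strength of $F$ can do so.

For $u=\ee^{-\ii\alpha x}\psi$, let $\Delta(\zeta;\psi)$ be the trace of the transfer matrix over one period of the Zakharov-Shabat system \cite{ZS}
\begin{equation}
v'=\begin{pmatrix}-\ii\zeta&u\\ \bar u&\ii\zeta\end{pmatrix}v .
\end{equation}
It is unchanged by translations and constant phases of $u$. By Ref.~\cite{GK} and Eq.~\eqref{eq:gal} it is conserved by $S_t$, and for smooth $\psi$ its expansion at large $\zeta$ determines the atom number, momentum and energy. For fixed $\zeta$, Gronwall's inequality shows that it is Lipschitz in $\psi$ on bounded sets of $L^2$.

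\stm{Proposition 2}{For smooth initial data with $N_i\le N_c$ and every continuous force,
\begin{equation}\label{eq:time}
\big|\Delta(\zeta;\psi_c(T))-\Delta(\zeta;\psi_c(0))\big|\le CN_i(1+T),
\end{equation}
where $C$ depends only on $\zeta$ and $N_c$.}

\pf Let $\|\cdot\|_p$ be the space-time $L^p$ norm on $[t_0,t_0+\tau]$ with $\tau\le1$. Bourgain's $L^4$ estimate \cite{Bourgain}, with the standard time localisation (Sec.~2.6 of Ref.~\cite{Tao}), provides constants $C_0,\kappa>0$ such that solutions of $\ii\partial_tu=-\frac12u''+R$ obey
\begin{equation}\label{eq:L4}
\sup_t\|u\|_{L^2}+\tau^{-\kappa}\|u\|_4\le C_0\big(\|u(t_0)\|_{L^2}+\|R\|_{4/3}\big).
\end{equation}
A twist is removed by a Galilean boost. The shifts by $X(t)$ in Eq.~\eqref{eq:frame} do not change any of these norms. By H\"older's inequality, $m=\|\psi\|_4+\|\varphi\|_4$ satisfies $m\le C_1\tau^\kappa(\sqrt{N_c}+m^3)$. Continuity in $\tau$ then gives $m\le1$ for a $\tau$ that depends only on $N_c$, and we also require $C_0\tau^\kappa\le1/6$. The same argument gives $\|\tilde\psi\|_4\le1$ for $\tilde\psi=S_{t-t_0}\psi(t_0)$.

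Applying Eq.~\eqref{eq:L4} to $\varphi$ yields $\|\varphi\|_4\le\sqrt{N_i}$. The difference $e=\psi-\tilde\psi$ vanishes at $t_0$, and its source satisfies $\|R\|_{4/3}\le3\|e\|_4+N_i$. Hence $\|e\|_4\le N_i$ and $\sup_t\|e\|_{L^2}\le4C_0N_i$. As $\Delta$ is constant along $\tilde\psi$, it changes by $O(N_i)$ along $\psi$ on each interval of length $\tau$. Summing over the intervals gives Eq.~\eqref{eq:time}.\epf

A smooth target whose energy or momentum differs from that of the initial condensate has a different $\Delta$ at some $\zeta$. Approaching it closely therefore takes a time $T\ge c/N_i-1$, with $c>0$ independent of $F$ and $N_i$. The control in arbitrarily short times that direct potentials allow \cite{Duca,Nersesyan2} is impossible with a small impurity.

\section{Applications to dark soliton creation and collision}
We return to units of the healing length and take a long ring with background density one. A chain of $m$ separated solitons with positions $x_j$ and velocities $|v_j|<1$ is described for $|x|<L/2$ by
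\begin{equation}
\psi_*=C\ee^{\ii k_0x}\prod_{j=1}^m\big\{\ii v_j+p_j\tanh[p_j(x-x_j)]\big\},
\end{equation}
with $p_j=(1-v_j^2)^{1/2}$. Here the exponentially small tails are smoothly flattened near $x=\pm L/2$, the wave number $|k_0|\le\pi/L$ matches the boundary condition, and $C$ fixes the atom number. The theorem applies to this target for every choice of the $2m$ parameters, and equally to profiles in which the solitons overlap.

For $m=1$ and an initial black soliton carrying the impurity, one obtains the ring version of the task in Ref.~\cite{Meng}. Every subsonic velocity and every position can be reached, with a fidelity as close to one as desired. The initial condensate need not contain a soliton, however. A uniform condensate with a localised impurity cloud is already asymmetric, so the same force can also create the solitons.

The impurity can be delivered to any one of the notches or shared between them. After the force is switched off, the system follows the undriven evolution of the target in $L^2$ for any prescribed time, provided that $\delta$ is small enough. This follows by applying Eq.~\eqref{eq:L4} to the difference of two solutions.

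Alternatively, the impurity can be made invisible. In Ref.~\cite{Meng} slow collisions were found to be inelastic, with the impurity splitting between the two solitons. If the preparation is followed by the fast rotation of Lemma 1 with $\mu=1$, the condensate instead follows $S_t\psi_*$ up to a global phase, in $H^s$ and for any prescribed time. Collisions of the integrable one-component equation can thus be realised to any accuracy at any collision speed.

\section{Conclusion}
We have proved that one uniform force on an arbitrarily small impurity component can steer a ring condensate and the impurity to any pair of wave functions. With the atom numbers and the boundary condition fixed, a discrete translational symmetry of the initial state is the only obstruction. This extends the control of one soliton's position and velocity to the control of both fields. The price of using few atoms is a control time of at least order $1/N_i$.

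The theorem states what the mean-field equations allow, and it does not provide an efficient protocol. The forces grow as the tolerance is reduced, the intermediate states need not resemble solitons, and the use of recurrences gives no upper bound on the duration. At large accelerations the one-dimensional description will eventually fail, so gentle driving remains the practical way to accelerate a single soliton. The proof also needs the ring, because recurrence is lost on the infinite line and is not known in a harmonic trap. Whether the result persists in these geometries, or for bounded forces, remains open.

\end{document}
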